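\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Linf}{L^\infty(X,\nu)}
\newcommand{\Ad}{\operatorname{Ad}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Invariant subalgebras and the mean ergodic theorem]
{Invariant von Neumann subalgebras and the mean ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under relative weak mixing and central freeness assumptions, Amrutam,
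Dudko, Jiang and Skalski described the invariant von Neumann subalgebras
of a tracial crossed product $Q\rtimes\Gamma$ which either meet $Q$
non-trivially or have scalar expectation onto $Q$. We give a short,
self-contained proof of their theorem. The main step is one application
of the mean ergodic theorem, and it removes both the commuting-square
hypothesis and the group-theoretic hypothesis from their containment
results. The same step yields their classification for
$L(\Gamma)\bar\otimes\Linf$ without hypertraces or the Furstenberg
boundary, and shows that the tensor splitting needs no assumption on the
amenable radical.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Throughout, $\sigma$ is a trace-preserving action of a countable group
$\Gamma$ on a tracial von Neumann algebra $Q$. The group acts on
$Q\rtimes\Gamma$ by conjugation with the canonical unitaries $u_g$, and
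on $L(\Gamma)\bar\otimes Q$ by the diagonal action
$\Ad(\lambda_g)\otimes\sigma_g$. We call a von Neumann subalgebra
\emph{invariant} if the relevant action maps it onto itself. Invariant
subalgebras of $Q$ are called \emph{$\Gamma$-factors}. A $\Gamma$-factor
$B$ and a normal subgroup $N\trianglelefteq\Gamma$ give rise to the
invariant subalgebras $B\rtimes N$ and $L(N)\bar\otimes B$, and one would
like to know when an invariant subalgebra must have this form.

For $Q=\C1$, the absence of other invariant subalgebras is the
\emph{invariant subalgebras rigidity (ISR) property} of Amrutam and
Jiang~\cite{AJ}. It holds, for instance, for ICC acylindrically
hyperbolic groups~\cite{CDS} and for mixed identity-free groups, some of
which are amenable~\cite{AKP}. Subalgebras containing a prescribed part
of a crossed product were studied by Choda~\cite{Cho}, Suzuki~\cite{Suz},
Chifan and Das~\cite{CD}, and Chifan and Flood~\cite{CF}, among others.
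Amrutam and Hartman~\cite{AH} raised the problem of describing all
invariant subalgebras for boundary actions of lattices.

Amrutam, Dudko, Jiang and Skalski~\cite{ADJS} recently obtained
classification theorems for weakly mixing actions. Our purpose is to
simplify their proofs, which are the only ones we know of. We begin with
a statement that locates the Fourier coefficients of an invariant
subalgebra. Here $\E$ is the trace-preserving conditional expectation onto
$Q$. The dynamical notions are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:contain}
Suppose that $\sigma$ is pointwise weakly mixing relative to a
$\Gamma$-factor $B$. Then every invariant subalgebra $\cP$ of
$Q\rtimes\Gamma$ \textup{(}respectively, of
$L(\Gamma)\bar\otimes Q$\textup{)} with $\E(\cP)\subseteq B$ lies in
$B\rtimes\Gamma$ \textup{(}respectively, in
$L(\Gamma)\bar\otimes B$\textup{)}.
\end{thm}

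Three special cases appear in~\cite{ADJS}. Theorem~1.1 there treats
$B=\C1$, and Theorem~1.2 treats the commuting-square case
$B=\E(\cP)\subseteq\cP$. Theorem~4.7 treats $B=\E(\cP)''$ for crossed
products by groups satisfying a combinatorial condition, the escape of
conjugate iterates (ECI) property. From Theorem~\ref{thm:contain} we
deduce the main theorem of that paper.

\begin{thm}[{\cite[Theorem~1.3]{ADJS}}]\label{thm:main}
Assume that
\begin{enumerate}
\item[\textup{(a)}] $\sigma$ is pointwise weakly mixing relative to each
$\Gamma$-factor $B\neq Q$, the case $B=\C1$ included;
\item[\textup{(b)}] $B\subseteq Q$ is centrally $\Gamma$-free for each
$\Gamma$-factor $B\neq\C1$.
\end{enumerate}
Then every invariant subalgebra $\cP\subseteq Q\rtimes\Gamma$ has the
following properties.
\begin{enumerate}
\item[\textup{(i)}] If $\cP\cap Q\neq\C1$, there is
$N\trianglelefteq\Gamma$ with $\cP=(\cP\cap Q)\rtimes N$.
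\item[\textup{(ii)}] If $\E(\cP)=\C1$, then $\cP$ lies in $L(\Gamma)$.
When $\Gamma$ has the ISR property, it is therefore equal to $L(N)$ for
some $N\trianglelefteq\Gamma$.
\end{enumerate}
\end{thm}

The proof in~\cite{ADJS} has two analytic parts. The weak mixing part
selects a sequence of times whose pairwise differences give small
correlations. It then obtains weak convergence through a Stinespring
dilation and concludes using a commuting square
\cite[Lemmas~2.6--2.8 and Theorem~3.3]{ADJS}. We replace all of this by
the computation of one autocorrelation sequence
(Lemma~\ref{lem:ergodic}). The central freeness part follows Suzuki: it
constructs averaging maps in an ultrapower, composes them to remove
Fourier coefficients one at a time, and passes to a limit. A relative
commutant is then computed separately \cite[Lemma~2.2]{ADJS}. We replace
this by one commutator inequality (Lemma~\ref{lem:free}). Beyond basic
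properties of conditional expectations and Fourier expansions, the only
result used in our proofs is von Neumann's mean ergodic theorem.

The closest antecedent of Lemma~\ref{lem:ergodic} is the proof of
\cite[Theorem~4.7]{ADJS}, from which we take the idea of pairing
$\xi^*\sigma_g^n(\xi)$ with $\E(u_g^nxu_g^{-n}x^*)$, where $\xi\in Q$ and
$x\in\cP$. That proof truncates the Fourier series of $x$, discards cross
terms by ECI, and applies the mean ergodic theorem in $L^2(Q)$ to each
remaining term. Our observation is that the untruncated pairing is the
autocorrelation of the single vector $\xi x\in L^2(Q\rtimes\Gamma)$. The
resulting lemma is akin to the description of relative weak mixing by
invariant vectors of relatively independent joinings; see~\cite{Fur} and,
for von Neumann algebras, \cite[Section~2]{Pop} and~\cite{DK}.
Lemma~\ref{lem:free} applies a known method, namely the use of
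bimodularity of the expectation onto $\cP$, as in Choda~\cite{Cho} and
Chifan and Das \cite[Section~3]{CD}. The latter authors already recover
splitting theorems of Suzuki's type in this way.

Our argument also gives the second classification theorem of~\cite{ADJS},
with weaker assumptions on the group. We write $Z(\cP)$ for the centre of
$\cP$.

\begin{thm}\label{thm:tensor}
Suppose that $\Gamma$ has the ISR property and that $\sigma$ is a
measure-preserving action on a probability space $(X,\nu)$ satisfying
condition~\textup{(a)}. Then every invariant subalgebra
$\cP\subseteq L(\Gamma)\bar\otimes\Linf$ equals $L(N)\bar\otimes B$ for a
normal subgroup $N$ and a $\Gamma$-factor $B$. If $\Linf\neq\C1$, or if
$\Gamma$ has no non-trivial abelian normal subgroup, then in addition
$Z(\cP)=\C1\bar\otimes B$.
\end{thm}

This contains \cite[Theorem~1.4]{ADJS}, where $\Gamma$ is assumed to have
trivial amenable radical and $Z(\cP)$ is located by means of hypertraces
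and the Furstenberg boundary. We locate it by first classifying the
abelian algebra generated by $Z(\cP)$ and $\Linf$. Actions of free groups
satisfying the hypotheses above are constructed in
\cite[Section~6]{ADJS}, and we do not revisit those constructions.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} gives the definitions and the lemma on central
freeness. Section~\ref{sec:ergodic} contains the ergodic argument and the
proof of Theorem~\ref{thm:contain}. We deduce Theorem~\ref{thm:main} in
Section~\ref{sec:crossed} and Theorem~\ref{thm:tensor} in
Section~\ref{sec:tensor}.

\section{Preliminaries}\label{sec:prelim}

Subalgebras are unital von Neumann subalgebras, and $D_1\vee D_2$ is the
subalgebra generated by $D_1$ and $D_2$. To treat both settings together,
we let $(M,\theta)$ be either
\[
 M=Q\rtimes\Gamma,\quad \theta_g=\Ad(u_g),
 \qquad\text{or}\qquad
 M=L(\Gamma)\bar\otimes Q,\quad \theta_g=\Ad(\lambda_g)\otimes\sigma_g .
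\]
In the second case we put $u_g=\lambda_g\otimes1$ and regard $Q$ and
$L(\Gamma)$ as subalgebras of $M$. In both cases $\theta$ preserves the
canonical trace $\tau$, restricts to $\sigma$ on $Q$, and satisfies
$\theta_g(u_h)=u_{ghg^{-1}}$. In particular, $\theta_g$ fixes $u_g$. For a
$\Gamma$-factor $B$ and a subgroup $N$, the algebra $B\vee L(N)$ is
$B\rtimes N$ in the first case and $L(N)\bar\otimes B$ in the second.

The inner product of $L^2(M)$ is $\langle x,y\rangle=\tau(y^*x)$, and its
norm is $\|\cdot\|_2$. The trace-preserving conditional expectation $\E_D$
onto a subalgebra $D$ is $D$-bimodular and extends to the orthogonal
projection onto $L^2(D)$. Hence $M\cap L^2(D)=D$, and $\E_D$ commutes with
$\theta$ when $D$ is invariant. With $\E=\E_Q$, each $x\in M$ has the
$L^2$-convergent Fourier expansion
\[
 x=\sum_{g\in\Gamma}x_gu_g,\qquad x_g=\E(xu_g^*)\in Q .
\]
Thus $x\in B\vee L(N)$ as soon as $x_g\in B$ for $g\in N$ and $x_g=0$ for
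$g\notin N$.

\subsection{Central freeness}
Let $\omega$ be a free ultrafilter on $\N$. The tracial ultrapower
$Q^\omega$ consists of the bounded sequences $(a_n)$ in $Q$, modulo those
on which the seminorm $\|(a_n)\|_2=\lim_{n\to\omega}\|a_n\|_2$ vanishes.
It contains $Q$ as the constant sequences, and $\sigma_s^\omega$ denotes
$\sigma_s$ applied termwise. The following notion is due to Suzuki
\cite[Definition~4.3]{Suz}. We use it in the form given in
\cite[Definition~2.1]{ADJS}.

\begin{definition}\label{def:free}
Let $B$ be a $\Gamma$-factor. The inclusion $B\subseteq Q$ is
\emph{centrally $\Gamma$-free} if each $s\neq e$ admits a countable
partition of unity $(p_j)$ by projections of $B^\omega$ which commute with
$Q$ and satisfy $p_j\sigma_s^\omega(p_j)=0$.
\end{definition}

\begin{lem}\label{lem:free}
Let $B\subseteq Q$ be centrally $\Gamma$-free, and let $\cP$ be a
subalgebra of $Q\rtimes\Gamma$ containing $B$. Then
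$\E_{\cP}(Qu_g)\subseteq Qu_g$ for every $g\in\Gamma$.
\end{lem}

\begin{proof}
Fix $g\in\Gamma$ and $s\neq e$. For $a\in Q$, let
$\Phi(a)=\E(\E_{\cP}(au_g)u_{sg}^*)$ be the Fourier coefficient of
$\E_{\cP}(au_g)$ at $sg$. We must show that $c=\Phi(a)$ is zero. The map
$\Phi$ is $\|\cdot\|_2$-contractive. Since $B$ is invariant and both
expectations are $B$-bimodular, $\Phi(ba)=bc$ and $\Phi(ab)=c\sigma_s(b)$
for $b\in B$. Therefore
\[
 \|bc-c\sigma_s(b)\|_2\leq\|ba-ab\|_2\qquad(b\in B).
\]
Taking limits along $\omega$ extends this inequality to $b\in B^\omega$.
Its right-hand side vanishes at the projections $p_j$ of
Definition~\ref{def:free}, so $p_jc=c\sigma_s^\omega(p_j)$. Multiplying on
the left by $p_j$, which commutes with $c\in Q$, gives
$p_jc=cp_j\sigma_s^\omega(p_j)=0$. As $\sum_jp_j=1$, we get $c=0$.
\end{proof}

The final cancellation is the same as in the relative commutant
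computation of \cite[Lemma~2.2]{ADJS}.

\subsection{Weak mixing}
For a subalgebra $B\subseteq Q$, put
$Q\ominus B=\{\xi\in Q\mid\E_B(\xi)=0\}$.

\begin{definition}\label{def:wm}
Given a $\Gamma$-factor $B$, we call $\sigma_g$ \emph{weakly mixing
relative to $B$} if
\begin{equation}\label{eq:wm}
 \lim_{m\to\infty}\frac1m\sum_{n=0}^{m-1}
 \|\E_B(\zeta^*\sigma_g^n(\xi))\|_2^2=0
 \qquad(\xi,\zeta\in Q\ominus B).
\end{equation}
If this holds for all $g\neq e$, the action is \emph{pointwise weakly
mixing relative to $B$}. The words ``relative to $B$'' are dropped when
$B=\C1$.
\end{definition}

\begin{remark}\label{rem:wm}
Condition~\eqref{eq:wm} is automatic for $B=Q$, so under (a) it holds for
all $\Gamma$-factors and all $g\neq e$. Also, a weakly mixing $\sigma_g$
has only scalar periodic elements. Indeed, if $\tau(\xi)=0$ and
$\sigma_g^k(\xi)=\xi$ for some $k\geq1$, then the averages
in~\eqref{eq:wm} with $B=\C1$ and $\zeta=\xi$ are at least
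$\|\xi\|_2^4/k$, so $\xi=0$.
\end{remark}

\section{The ergodic argument}\label{sec:ergodic}

In this section $M$ is either of the two algebras above. We use the mean
ergodic theorem in the following form. If $U$ is a unitary on a Hilbert
space and $\Pi$ is the orthogonal projection onto its fixed vectors, then
$\frac1m\sum_{n=0}^{m-1}\langle U^nv,v\rangle\to\|\Pi v\|^2$ for every
vector $v$.

\begin{lem}\label{lem:ergodic}
Let $\sigma_g$ be weakly mixing relative to a $\Gamma$-factor $B$, and let
$\cP\subseteq M$ be an invariant subalgebra with $\E(\cP)\subseteq B$. For
$\xi\in Q\ominus B$ and $x\in\cP$, the product $\xi x$ is orthogonal to
every $\theta_g$-fixed element of $M$.
\end{lem}

\begin{proof}
Since $\theta_g^n(x)x^*\in\cP$, the element $b_n=\E(\theta_g^n(x)x^*)$
lies in $B$, and $\|b_n\|_2\leq\|x\|^2$. Using in turn traciality,
$\xi^*\sigma_g^n(\xi)\in Q$ and $b_n\in B$, we obtain
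\begin{align*}
 \langle\theta_g^n(\xi x),\xi x\rangle
 &=\tau\bigl(\xi^*\sigma_g^n(\xi)\,\theta_g^n(x)x^*\bigr)\\
 &=\tau\bigl(\xi^*\sigma_g^n(\xi)\,b_n\bigr)
 =\tau\bigl(\E_B(\xi^*\sigma_g^n(\xi))\,b_n\bigr).
\end{align*}
The last term has modulus at most
$\|x\|^2\,\|\E_B(\xi^*\sigma_g^n(\xi))\|_2$, so its Ces\`aro averages tend
to zero by~\eqref{eq:wm} and the Cauchy--Schwarz inequality. By the mean
ergodic theorem, the projection of $\xi x$ onto the $\theta_g$-fixed
vectors of $L^2(M)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contain}]
Let $x\in\cP$. We have $x_e=\E(x)\in B$ by assumption. For $g\neq e$,
Lemma~\ref{lem:ergodic} applies to the $\theta_g$-fixed element $u_g$ and
gives
\[
 \tau(\xi x_g)=\tau(\xi xu_g^*)=\langle\xi x,u_g\rangle=0
 \qquad(\xi\in Q\ominus B).
\]
For $\xi=(x_g-\E_B(x_g))^*$, this reads $\|x_g-\E_B(x_g)\|_2^2=0$. Thus
all Fourier coefficients of $x$ lie in $B$.
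\end{proof}

Both classification theorems will follow from the next criterion. For
$Q=\C1$ it is due to Dudko and Jiang \cite[Proposition~2.6]{DJ}, and its
last step is as in \cite[Lemma~4.1]{ADJS}.

\begin{cor}\label{cor:criterion}
Assume \textup{(a)}, and let $\cP\subseteq M$ be an invariant subalgebra
such that
\[
 \E_{\cP}(Q)\subseteq Q
 \qquad\text{and}\qquad
 \E_{\cP}(u_g)\in\C u_g\quad(g\in\Gamma).
\]
Then $\cP=(\cP\cap Q)\vee L(N)$, where
$N=\{g\in\Gamma\mid u_g\in\cP\}\trianglelefteq\Gamma$.
\end{cor}

\begin{proof}
By invariance of $\cP$, the subgroup $N$ is normal and $B=\cP\cap Q$ is a
$\Gamma$-factor. The orthogonal projection $\E_{\cP}$ leaves $L^2(Q)$
invariant, so it commutes with $\E$. Hence $\E(\cP)\subseteq B$.

Let $x\in\cP$. By Theorem~\ref{thm:contain}, every $x_g$ lies in $B$, and
so $x_g^*x\in\cP$. If $g\notin N$, the only multiple of $u_g$ in $\cP$ is
zero. Thus $\E_{\cP}(u_g)=0$, and
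$\|x_g\|_2^2=\langle x_g^*x,u_g\rangle=0$. This proves
$\cP\subseteq B\vee L(N)$. The opposite inclusion holds by the definitions
of $B$ and $N$.
\end{proof}

\section{The crossed product case}\label{sec:crossed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By (b), Lemma~\ref{lem:free} applies with $B=\cP\cap Q$. For $g=e$ it
gives $\E_{\cP}(Q)\subseteq Q$. For $g\neq e$ it gives
$\E_{\cP}(u_g)=cu_g$ with $c\in Q$. As $\theta_g$ fixes $u_g$ and commutes
with $\E_{\cP}$, we have $\sigma_g(c)=c$, so $c$ is a scalar by
Remark~\ref{rem:wm}. Since also $\E_{\cP}(u_e)=u_e$,
Corollary~\ref{cor:criterion} yields $\cP=B\rtimes N$.

(ii) Theorem~\ref{thm:contain} with $B=\C1$ shows that $\cP$ is an
invariant subalgebra of $L(\Gamma)$. Under the ISR property, such an
algebra is $L(N)$ for a normal subgroup $N$.
\end{proof}

\begin{remark}
For a measure-preserving action on a standard probability space, (b)
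follows from (a). Let $B=L^\infty(Y,\eta)\neq\C1$ be a $\Gamma$-factor and
let $s\neq e$. By Remark~\ref{rem:wm}, $s$ acts ergodically on $Y$, so its
fixed-point set is null or conull. It cannot be conull, since $\sigma_s$
would then fix all of $B$. The action on $Y$ is therefore essentially
free, and $Y$ can be partitioned, modulo null sets, into sets $Y_j$ with
$Y_j\cap sY_j=\varnothing$ (three suffice, by \cite[Lemma~3.1]{Suz}).
Their indicator functions satisfy Definition~\ref{def:free}.
\end{remark}

\section{The tensor product case}\label{sec:tensor}

Now let $M=L(\Gamma)\bar\otimes Q$. Here the ISR property supplies the
second hypothesis of Corollary~\ref{cor:criterion}. The first step below
corresponds to \cite[Lemma~5.3]{ADJS}, and we obtain it as another
instance of Lemma~\ref{lem:ergodic}.

\begin{lem}\label{lem:isr}
If $\Gamma$ has the ISR property and $\sigma$ is pointwise weakly mixing,
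then $\E_{\cR}(u_g)\in\C u_g$ for every invariant subalgebra
$\cR\subseteq M$ and every $g\in\Gamma$.
\end{lem}

\begin{proof}
We may assume that $g\neq e$. The element $y=\E_{\cR}(u_g)$ is fixed by
$\theta_g$. By Lemma~\ref{lem:ergodic} with $\cP=L(\Gamma)$ and $B=\C1$,
we have $\tau(\xi^*y_h)=\langle y,\xi u_h\rangle=0$ for all
$\xi\in Q\ominus\C1$ and $h\in\Gamma$. So every $y_h$ is a scalar, and
$y\in\cR\cap L(\Gamma)$. By the ISR property, this intersection is $L(H)$
for a subgroup $H$. Since $L(H)\subseteq\cR$, it follows that
$y=\E_{L(H)}(y)=\E_{L(H)}(u_g)\in\{0,u_g\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Put $Q=\Linf$. If $Q=\C1$, the ISR property gives $\cP=L(N)$ and
$Z(\cP)=L(K)$, with $N$ and $K$ normal and $K$ abelian, and the theorem
follows. Assume then that $Q\neq\C1$. By (a) and Remark~\ref{rem:wm},
$\sigma$ is pointwise weakly mixing and $\Gamma$ is torsion-free.

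Since $Q$ is central in $M$, the invariant subalgebra $\cR=Z(\cP)\vee Q$
is abelian. It contains $Q$, so $\E_{\cR}(Q)=Q$. By Lemma~\ref{lem:isr}
and Corollary~\ref{cor:criterion}, $\cR=L(K)\bar\otimes Q$ for a normal
subgroup $K$, which must be abelian.

To see that $K$ is trivial, we use the symmetric subalgebra of
\cite[Example~3.5]{AJ}. The automorphism $u_k\mapsto u_{k^{-1}}$ of $L(K)$
commutes with conjugation by $\Gamma$. By the ISR property, its
fixed-point algebra is $L(H)$ for a subgroup $H$. For $k\in K$, this
algebra contains $u_k+u_{k^{-1}}$, so $k\in H$ and therefore
$u_k=u_{k^{-1}}$. As $\Gamma$ is torsion-free, $k=e$.

We have shown that $Z(\cP)\subseteq Q$. By bimodularity, $\E_{\cP}$ maps
central elements of $M$ to central elements of $\cP$ (an observation also
used in \cite[Lemma~5.1]{ADJS}). Hence
$\E_{\cP}(Q)\subseteq Z(\cP)\subseteq Q$. A second application of
Lemma~\ref{lem:isr} and Corollary~\ref{cor:criterion} gives
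$\cP=L(N)\bar\otimes B$ with $B=\cP\cap Q$. Finally,
$Z(\cP)\subseteq\cP\cap Q\subseteq Z(\cP)$, so
$Z(\cP)=\C1\bar\otimes B$.
\end{proof}

\end{document}
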